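\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\usepackage[margin=24mm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\dD}{\mathrm d}
\newcommand{\bx}{{\bm x}}
\newcommand{\bu}{{\bm u}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
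\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\ut}{\underline t}
\newcommand{\Emac}{\cE_{\mathrm{mac}}}
\newcommand{\Emes}{\cE_{\mathrm{mes}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}

\title[Expansions of every order for a FitzHugh-Nagumo network]{Strong local interactions in a FitzHugh-Nagumo network: expansions of every order and estimates uniform in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mesoscopic FitzHugh-Nagumo model with local interactions of strength $1/\eps$. Blaustein and Filbet showed that, after an initial layer, its solution lies within $O(\eps e^{Ct})$ of a Gaussian concentration profile in Wasserstein distance. For a smooth drift, we expand the solution to arbitrary order in $\eps$, in Wasserstein distance and in total variation. The initial data need to be neither concentrated nor regular. The growth of the errors in time is governed by the linearized macroscopic flow. They are uniform in time when the macroscopic solution converges to a linearly stable state, and among hyperbolic states this condition is necessary. We also obtain a corrected macroscopic system and an explicit profile, both accurate to order $\eps^2$, and we show that the previously known rates are optimal for the Gaussian product profile.
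\end{abstract}

\maketitle

\noindent\textit{Keywords:} FitzHugh-Nagumo system; Wasserstein distance; initial layer; Cornish-Fisher expansion.

\noindent\textit{2020 MSC:} 35Q92; 35Q84; 35C20; 60H10.

\section{Introduction}

\subsection{Physical model and motivations}
In the FitzHugh-Nagumo model, the state of a neuron is a pair $\bu=(v,w)\in\R^2$ made of a membrane potential and an adaptation variable. The potential is driven by noise and by a nonlinearity $N$, classically $N(v)=v-v^3$. The adaptation variable follows the affine field
\[
A(v,w)=av-bw+c,\qquad a,c\in\R,\quad b>0 .
\]
Take a large population of such neurons, spread over a compact set $K\subset\R^d$ with density $\rho_0^\eps$, and couple their potentials through the conductance $\eps^{-1}\delta_0(\bx-\bx')+\Psi(\bx,\bx')$. In the mean-field description, the law $\mu^\eps_{t,\bx}$ of a neuron located at $\bx$ solves
\begin{equation}\label{kin}
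\partial_t\mu^\eps+\partial_v\big[(N(v)-w-\mathcal K^\eps)\mu^\eps\big]+\partial_w\big[A\mu^\eps\big]-\partial_v^2\mu^\eps
=\frac{\rho_0^\eps}{\eps}\,\partial_v\big[(v-\cV^\eps)\mu^\eps\big].
\end{equation}
Here $\cU^\eps=(\cV^\eps,\cW^\eps)=\int\bu\,\dD\mu^\eps_{t,\bx}$ is the local mean, and
\[
\mathcal K^\eps=v\,\Psi*_r\rho_0^\eps-\Psi*_r(\rho_0^\eps\cV^\eps),\qquad
\Psi*_rg(\bx)=\int_K\Psi(\bx,\bx')g(\bx')\,\dD\bx' .
\]
As $\eps\to0$, neurons sharing a position synchronize their potentials. We ask how accurately, and for how long, the network can then be described by macroscopic equations.

\subsection{Formal derivation}
With $e_1=(1,0)$, the means satisfy
\begin{equation}\label{maceps}
\partial_t\cU^\eps=\cF_{\rho_0^\eps}(\cU^\eps)+\cE^\eps e_1,\qquad \cE^\eps=\int N(v)\,\dD\mu^\eps_{t,\bx}-N(\cV^\eps),
\end{equation}
where
\[
\cF_\rho(\cV,\cW)=\big(N(\cV)-\cW-\cV\,\Psi*_r\rho+\Psi*_r(\rho\cV),\;A(\cV,\cW)\big).
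\]
Dropping $\cE^\eps$ gives the nonlocal reaction-diffusion system
\begin{equation}\label{mac}
\partial_t\cU=\cF_{\rho_0}(\cU),\qquad \cU=(\cV,\cW),\qquad\cU(0)=\cU_0 .
\end{equation}
The stiff term balances the diffusion when $v$ has variance $\eps/\rho_0$. One therefore expects $\mu^\eps\approx\cM_{\rho_0/\eps,\cV}\otimes\bar\mu$. Here $\cM_{\lambda,\cV}$ is the Gaussian law with mean $\cV$ and variance $1/\lambda$, and $\bar\mu$ solves $\partial_t\bar\mu+\partial_w(A(\cV,w)\bar\mu)=0$.

Several effects of size $\eps$ are missing from this picture. The variance of $v$ produces a drift $\cE^\eps\approx\eps N''(\cV)/(2\rho_0)$. During an initial layer of duration $\eps$ the term $\cE^\eps$ is of order one, and this displaces the mean by an amount that is not forgotten afterwards. Finally, $w$ integrates the fluctuations of $v$ and acquires a Gaussian component of width $\eps$, which is asymptotically independent of $v$. The last effect indicates that a full expansion should involve two Gaussian variables, living at the scales $\sqrt\eps$ and $\eps$.

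\subsection{Beyond the Gaussian profile}
Our starting point is the theorem of Blaustein and Filbet \cite[Theorem 2.7]{BF}. It states that
\begin{equation}\label{BF}
W_2\big(\mu^\eps_{t,\bx},\cM_{\rho_0/\eps,\cV}\otimes\bar\mu_{t,\bx}\big)\le C\Big(\min\{e^{Ct}(\Emac+\eps),1\}+\Emes e^{-bt}+e^{-\rho_0^\eps(\bx)t/\eps}\Big),
\end{equation}
where $W_2$ is the quadratic Wasserstein distance and $\Emac,\Emes$ measure the initial errors. In \cite[Section 5]{BF} they raise three questions: strong convergence, a corrected macroscopic system with error $O(\eps^{3/2})$, and estimates uniform in time near an equilibrium. Blaustein \cite{B} addressed the first one. For regular data he obtained the rate $\sqrt\eps\,e^{Ct}$ in $L^1$, after integration in time, as well as weighted $L^2$ estimates. Blaustein and Bouin \cite{BB} proved locally uniform convergence of the Hopf-Cole transform at the rate $\eps e^{Ct}$, for concentrated data. Earlier results on the limit are due to Crevat, Faye and Filbet \cite{CFF} and to Qui\~ninao and Touboul \cite{QT}. For the spatially homogeneous cubic model, in a scaling where the variance stays of order one, Lu\c con and Poquet \cite{LP} constructed stable cycles close to Gaussian laws. The Gaussian average of $N$ and the linear process \eqref{xi} below already appear in their work.

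To our knowledge, for \eqref{kin} no error smaller than $\eps$ has been obtained in $W_2$, and the factor $e^{Ct}$ has not been removed. We prove an expansion with error $O(\eps^n)$ for every $n$, and we replace $e^{Ct}$ by a quantity read off the linearization of \eqref{mac}. This answers the two remaining questions of \cite{BF}, the corrected system being accurate to order $\eps^2$. It also gives strong convergence at every order, at each positive time.

We borrow several classical tools. Expansions with boundary layers come from singular perturbation theory \cite{OM}. Expansions of the laws of Wiener functionals go back to Watanabe \cite{W}; see \cite{MPS} for recent bounds in total variation. The idea of turning such an expansion into a polynomial image of a Gaussian vector, in order to estimate Wasserstein distances, is taken from Davie \cite{D}. The work specific to \eqref{kin} is to deal with the degenerate noise, the self-consistent initial layer and the dependence on time.

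Section \ref{sec:2} contains the statements and Section \ref{sec:3} the a priori estimates. The first and second order results are proved in Section \ref{sec:4}, and the full expansion in Section \ref{sec:5}. A lemma on Gaussian vectors is left to the Appendix.

\section{Mathematical setting \& main results}\label{sec:2}

\subsection{Mathematical setting}
Throughout, we assume that for some $p\ge2$ and $m_*\in(0,1]$,
\begin{gather}
N\in\sC^2(\R),\qquad \lim_{|v|\to\infty}N(v)/v=-\infty,\qquad |N(v)|\le C(1+|v|^p),\label{H1}\\
\Psi\in\sC^0(K,L^1(K)),\qquad \rho_0,\rho_0^\eps\in\sC^0(K,[m_*,1/m_*]),\label{H2}\\
\sup_{\eps,\bx}\int|\bu|^{2p}\,\dD\mu^\eps_{0,\bx}<\infty .\label{H3}
\end{gather}
All of these are assumed in \cite{BF}. For the higher order results we add:
\begin{equation}\label{H4}
\begin{gathered}
N\in\sC^\infty(\R)\text{ and each of its derivatives grows at most polynomially,}\\
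\sup_{\eps,\bx}\int|\bu|^{q}\,\dD\mu^\eps_{0,\bx}<\infty\quad\text{for every }q\ge2 .
\end{gathered}
\end{equation}

\begin{definition}
A solution to \eqref{kin} is a narrowly continuous family of probability measures $(\mu^\eps_{t,\bx})_{(t,\bx)\in\R^+\times K}$, with locally bounded moments of order $2p$, which satisfies \eqref{kin} in the sense of distributions for each $\bx$.
\end{definition}

Solutions exist by \cite[Theorem 2.3]{BF} under two further conditions. First, $\sup_{\bx'}\|\Psi(\cdot,\bx')\|_{L^1}$ and $\sup_\bx\|\Psi(\bx,\cdot)\|_{L^r}$ are finite for some $r>1$. Second, for each $\eps$, the initial densities are continuous in $\bx$ and have bounded entropy, Fisher information and moment $\int e^{|\bu|^2/2}\dD\mu_{0,\bx}^\eps$. Our estimates use neither condition. For data independent of $\eps$, the second one implies the moment bounds in \eqref{H4}.

Let $\X=\sC^0(K,\R^2)$ with the supremum norm $\|\cdot\|$. For $\cU_0\in\X$, the solution to \eqref{mac} is global and bounded (Proposition \ref{p:mom}). Given centered probability measures $\bar\nu_{0,\bx}$ on $\R$ with finite variance, let $\bar\nu_{t,\bx}$ be the image of $\bar\nu_{0,\bx}$ under $w\mapsto e^{-bt}w$. Then $\bar\mu_{t,\bx}=\bar\nu_{t,\bx}(\cdot-\cW)$. We denote by $\bu_0=(v_0,w_0)$ a random vector with law $\mu^\eps_{0,\bx}$, and set
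\begin{gather*}
(X_0,Y_0)=\bu_0-\cU^\eps(0,\bx),\\
\Emac=\|\cU^\eps(0)-\cU_0\|+\|\rho_0^\eps-\rho_0\|_{L^\infty},\qquad \Emes=\sup_\bx W_2(\Law Y_0,\bar\nu_{0,\bx}).
\end{gather*}

Let $\cB(t)=D\cF_{\rho_0}(\cU(t))$, and let $S(t,s)$ be the propagator of $\partial_th=\cB(t)h$ on $\X$. Growth in time will be measured by
\begin{equation}\label{Gamma}
\Gamma(t)=1+\sup_{t'\le t}\int_0^{t'}\|S(t',s)\|\,\dD s .
\end{equation}
Since $\cB$ is bounded, $\Gamma(t)\le Ce^{Ct}$. If $\|S(t,s)\|$ decays exponentially in $t-s$, then $\Gamma$ is bounded.

We always take $0<\eps\le m_*/(2b+1)$ and use the notation
\begin{gather*}
\lambda=\frac{\rho_0^\eps(\bx)}\eps,\qquad\kappa=\frac1\lambda,\qquad\psi=\Psi*_r\rho_0^\eps(\bx),\\
\ut=\min\{t,1\},\qquad\sigma(t)=\Big(\frac{1-e^{-2bt}}b\Big)^{1/2}.
\end{gather*}
Thus $\kappa$ is comparable to $\eps$, and $\sigma^2$ to $\ut$. The letter $\zeta=(\zeta_1,\zeta_2)$ stands for a standard Gaussian vector independent of $\bu_0$, and $\|\cdot\|_{\TV}$ for the total mass of a signed measure. Constants depend on $N,A,\Psi,m_*,\|\cU_0\|$ and the moment bounds, but never on $(\eps,t,\bx)$.

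\subsection{Main results}
We begin by improving the time dependence in \eqref{BF}, with no additional hypothesis.

\begin{theorem}\label{t:1}
Under \eqref{H1}--\eqref{H3}, for all $(t,\bx)\in\R^+\times K$,
\begin{equation}\label{e:t1}
W_2\big(\mu^\eps_{t,\bx},\cM_{\rho_0/\eps,\cV}\otimes\bar\mu_{t,\bx}\big)\le C\Big(\min\{\Gamma(t)^2(\Emac+\eps),1\}+\Emes e^{-bt}+e^{-\lambda t}\Big).
\end{equation}
\end{theorem}

The next statement gives the shape of $\mu^\eps$ around its own mean to order $\eps^2$. It is uniform in time whatever the macroscopic dynamics may be.

\begin{theorem}\label{t:2}
Assume \eqref{H1}--\eqref{H4}, let $\alpha=N'(\cV^\eps)-\psi$, and define
\[
\widetilde\bu=\cU^\eps+\begin{pmatrix}\sqrt\kappa\,\big(1+\tfrac12\kappa\alpha\big)\zeta_1-\kappa e^{-bt}Y_0\\[3pt]
e^{-bt}\big(Y_0+a\kappa(X_0-tY_0)\big)+a\kappa\sigma\zeta_2+a\kappa^{3/2}\zeta_1\end{pmatrix}.
\]
Then for all $t>0$ and $\bx\in K$,
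\[
W_2\big(\mu^\eps_{t,\bx},\Law\widetilde\bu\big)\le C\big(\eps^2\,\ut^{-1/2}+e^{-\lambda t}\big).
\]
\end{theorem}

Our main result is the complete expansion.

\begin{theorem}\label{t:3}
Assume \eqref{H1}--\eqref{H4}. Suppose that $\rho_0^\eps=\rho_0$ and $\mu_0^\eps=\mu_0$ do not depend on $\eps$, and let $\cU_0$ be the mean of $\mu_0$. There exist $\R^2$-valued functions $\cU^{(k)}(t,\bx)$, $\widehat\cU^{(k)}(\tau,\bx)$ and $T_k(t,\bx,\bu_0,\zeta)$, all independent of $\eps$, such that $\|\widehat\cU^{(k)}(\tau)\|$ decays exponentially in $\tau$, $T_k$ is polynomial in $\zeta$, and the following holds. Set
\[
\mu^{\eps,n}_{t,\bx}=\Law\Big(\sum_{k=0}^{2n-1}\eps^{k/2}\,T_k(t,\bx,\bu_0,\zeta)\Big).
\]
For every $n\ge1$ and $t_0>0$ there are constants $C_n$, $C_{n,t_0}$ and $M_n$ such that, for all $\bx\in K$,
\begin{align}
\Big\|\cU^\eps(t)-\cU(t)-\sum_{k=1}^{n-1}\eps^k\big(\cU^{(k)}(t)+\widehat\cU^{(k)}(t/\eps)\big)\Big\|&\le C_n\Gamma(t)^{M_n}\eps^n,&&t\ge0,\label{e:mean}\\
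W_2\big(\mu^\eps_{t,\bx},\mu^{\eps,n}_{t,\bx}\big)&\le C_n\Gamma(t)^{M_n}(\eps/\ut)^n,&&t>0,\label{e:W}\\
\big\|\mu^\eps_{t,\bx}-\mu^{\eps,n}_{t,\bx}\big\|_{\TV}&\le C_{n,t_0}\Gamma(t)^{M_n}\eps^{n-1},&&t\ge t_0.\label{e:TV}
\end{align}
The first coefficients are $T_0=(\cV,\cW+e^{-bt}Y_0)$, $T_1=(\zeta_1/\sqrt{\rho_0},0)$, and the solution to
\begin{equation}\label{U1}
\partial_t\cU^{(1)}=\cB\,\cU^{(1)}+\frac{N''(\cV)}{2\rho_0}e_1,\qquad\cU^{(1)}(0)=\Theta e_1,
\end{equation}
where
\[
\Theta(\bx)=\frac1{\rho_0(\bx)}\int_0^1\E\big[N(\cV_0+\theta X_0)-N(\cV_0)\big]\frac{\dD\theta}\theta .
\]
\end{theorem}

The measure $\mu^{\eps,1}$ is the profile in \eqref{BF}, with $\bar\nu_0=\Law Y_0$. The proof constructs each coefficient by finitely many quadratures and linear equations without stiff terms. The constants involve the data only through the bounds in our assumptions. Data depending on $\eps$ are therefore covered as well, at the price of coefficients depending on those data.

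We now draw three consequences. The first is the corrected macroscopic system.

\begin{corollary}\label{c:corr}
In the setting of Theorem \ref{t:3}, let $\overline\cU{}^\eps=(\overline\cV{}^\eps,\overline\cW{}^\eps)$ solve
\[
\partial_t\overline\cU{}^\eps=\cF_{\rho_0}(\overline\cU{}^\eps)+\frac\eps{2\rho_0}N''(\overline\cV{}^\eps)\,e_1,\qquad\overline\cU{}^\eps(0)=\cU_0+\eps\,\Theta e_1 .
\]
There are $C,M,\beta>0$ such that, as long as $\eps\Gamma(t)^2\le1/C$, this solution exists and
\[
\|\cU^\eps(t)-\overline\cU{}^\eps(t)\|\le C\big(\Gamma(t)^M\eps^2+\eps e^{-\beta t/\eps}\big).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:pert} below up to the first time when $\|\overline\cU{}^\eps-\cU\|=1$. It shows that this time is not reached, and that $\|\overline\cU{}^\eps-\cU\|\le C\Gamma\eps$. Hence $\overline\cU{}^\eps-\cU-\eps\cU^{(1)}$ solves the linearized system with zero datum and a source $O(\Gamma^2\eps^2)$, so it is $O(\Gamma^3\eps^2)$. It remains to use \eqref{e:mean} with $n=2$.
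\end{proof}

The system proposed in \cite[Section 5]{BF} is printed with the coefficient $\eps\rho_0/2$, which should read $\eps/(2\rho_0)$. The shift of the initial datum cannot be omitted: without it, an error $\eps S(t,0)\Theta e_1$ remains. For $N(v)=v-v^3$ one finds $\rho_0\Theta=-\frac32\cV_0\,\E X_0^2-\frac13\E X_0^3$.

The second consequence is that the correctors are needed.

\begin{corollary}\label{c:opt}
In the setting of Theorem \ref{t:3}, write $\cU^{(1)}=(\cV^{(1)},\cW^{(1)})$. For $t>0$ and $\bx\in K$,
\begin{align*}
\liminf_{\eps\to0}\ \eps^{-1}W_2(\mu^\eps_{t,\bx},\mu^{\eps,1}_{t,\bx})&\ge|\cU^{(1)}(t,\bx)|,\\
\liminf_{\eps\to0}\ \eps^{-1/2}\|\mu^\eps_{t,\bx}-\mu^{\eps,1}_{t,\bx}\|_{\TV}&\ge\sqrt{\rho_0/e}\,|\cV^{(1)}(t,\bx)| .
\end{align*}
Moreover, $|\cU^{(1)}|$ can grow exponentially in time, even for $N(v)=v-v^3$.
\end{corollary}

\begin{proof}
The first bound follows from \eqref{e:mean}, since $W_2$ dominates the distance between means. For the second, test against $\sin((v-\cV)/\sqrt\kappa)$, whose integral under $\mu^{\eps,1}$ vanishes. By Theorem \ref{t:2} and \eqref{e:mean}, its integral under $\mu^\eps$ is
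\[
\E\sin\big(\zeta_1+\sqrt{\eps\rho_0}\,\cV^{(1)}-\sqrt\kappa e^{-bt}Y_0\big)+O(\eps)=\sqrt{\eps\rho_0/e}\,\cV^{(1)}+O(\eps).
\]
Finally, take $N(v)=v-v^3$, $\Psi=0$, $\rho_0=1$, $c=0$ and $a<b$. Choose a centered datum, independent of $\bx$, with $\E X_0^3\ne0$. Then $\cU\equiv0$ and $\cU^{(1)}=\Theta e^{t\cB}e_1$, where $\Theta\neq0$ and $\cB=\left(\begin{smallmatrix}1&-1\\a&-b\end{smallmatrix}\right)$. This matrix has a negative determinant, and $e_1$ is not its stable direction.
\end{proof}

In particular, the factor $e^{Ct}$ in \eqref{BF} cannot be replaced by a subexponential one in general. The same test function, together with Fatou's lemma, shows that the rate $\sqrt\eps$ of \cite{B} in $L^1$ cannot be improved for a profile symmetric about $\cV$, unless $\cV^{(1)}\equiv0$.

The third consequence concerns large times. We write $\Phi_t$ for the flow of \eqref{mac}.

\begin{corollary}\label{c:time}
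Assume \eqref{H1}--\eqref{H3}.
\begin{enumerate}[\rm(i)]
\item Suppose that $\cU(t)\to\cU_*$ in $\X$, and that the spectrum of $\cB_*=D\cF_{\rho_0}(\cU_*)$ avoids the imaginary axis. If the spectrum lies in the left half-plane, then $\Gamma$ is bounded, so that the constants in Theorems \ref{t:1} and \ref{t:3} are uniform in time. If it does not, and $\Psi$ satisfies the conditions for existence recalled above, then \eqref{e:t1} is false with $\Gamma$ replaced by a constant.
\item Let $\cC\subset\X$ be a bounded invariant set containing $\cU_0$. Suppose that for some $T,r>0$ we have $\dist(\Phi_T\cU',\cC)\le\frac12\dist(\cU',\cC)$ whenever $\dist(\cU',\cC)\le r$. Then there is $C$, depending also on $\cC,T,r$, such that for each $t\ge0$ some $(\cV',\cW')\in\cC$ satisfies, for all $\bx$,
\[
W_2\big(\mu^\eps_{t,\bx},\cM_{\rho_0/\eps,\cV'}\otimes\bar\nu_{t,\bx}(\cdot-\cW')\big)\le C\big(\Emac+\eps+\Emes e^{-bt}+e^{-\lambda t}\big).
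\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Split $\X=\X_+\oplus\X_-$ according to the spectrum of $\cB_*$. Choose equivalent norms in which $e^{t\cB_*}$ expands $\X_+$ and contracts $\X_-$ at a rate $\gamma>0$. Since $\cB(t)\to\cB_*$, for large $t$ the solutions to $\partial_th=\cB h$ satisfy, in the sense of Dini derivatives,
\[
\pm\tfrac{\dD}{\dD t}|h_\pm|\ge\gamma|h_\pm|-\tfrac\gamma4(|h_+|+|h_-|).
\]
If $\X_+=\{0\}$, they decay exponentially and $\Gamma$ is bounded. Otherwise $|h_+|-|h_-|$ grows exponentially once it is positive. As $S(t,0)$ is invertible, $\|S(t,0)\|$ is then unbounded.

Suppose now that \eqref{e:t1} holds with a constant in place of $\Gamma$. Apply it to Gaussian data with covariance $I/2$ and mean $\cU_0+h$, where $\|h\|\le1$, taking $\rho_0^\eps=\rho_0$ and $\Emes=0$. By Theorem \ref{t:1}, $\cU^\eps(t)\to\Phi_t(\cU_0+h)$ as $\eps\to0$. Hence $\|\Phi_t(\cU_0+h)-\Phi_t\cU_0\|\le C\|h\|$ for all $t>0$, and $\|S(t,0)\|$ is bounded. So $\X_+=\{0\}$.

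(ii) Let $\eta=\Emac+\eps$, which we may assume to be small. By \eqref{res} below and Gronwall's lemma, $\|\cU^\eps(kT+s)-\Phi_s\cU^\eps(kT)\|\le C\eta$ for $0\le s\le T$. The distances $d_k=\dist(\cU^\eps(kT),\cC)$ thus satisfy $d_0\le\eta$, and $d_{k+1}\le d_k/2+C\eta$ as long as $d_k\le r$. Consequently $d_k\le C\eta$ for all $k$. By invariance of $\cC$, $\dist(\cU^\eps(t),\cC)\le C\eta$ for all $t$. We conclude with \eqref{coupling} below.
\end{proof}

The stable case in (i) includes the constant rest states with $N'(\cV_*)<\min\{b,a/b\}$, when $\Psi$ is small. Part (ii) applies to exponentially orbitally stable periodic solutions, for which it gives an estimate uniform in time up to a phase.

\section{A priori estimates}\label{sec:3}

We work with trajectories. By the superposition principle \cite[Theorem 2.5]{T}, a narrowly continuous probability solution to a Fokker-Planck equation, whose coefficients are integrable against it on bounded time intervals, is the family of marginals of a solution to the associated martingale problem. For given $\cV^\eps$, our drift is locally Lipschitz in $\bu$. Therefore $\mu^\eps_{t,\bx}$ is the law of the unique strong solution $\bu=(v,w)$ to
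\begin{equation}\label{sde}
\dD v=\big[N(v)-w-\mathcal K^\eps-\lambda(v-\cV^\eps)\big]\dD t+\sqrt2\,\dD B,\qquad\dD w=A(v,w)\,\dD t,
\end{equation}
where $B$ is a Brownian motion independent of $\bu_0$. Taking expectations gives \eqref{maceps}. The functions $\cU^\eps$ and $\cE^\eps$ are continuous on $\R^+\times K$, by uniform integrability.

We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and set
\[
J_\ell f(t)=\int_0^te^{-\ell(t-s)}f(s)\,\dD s .
\]
The centered variables $(X,Y)=\bu-\cU^\eps$ solve
\begin{equation}\label{cent}
\begin{gathered}
\dD X=(F-\lambda X)\,\dD t+\sqrt2\,\dD B,\qquad\dD Y=(aX-bY)\,\dD t,\\
F=N(\cV^\eps+X)-N(\cV^\eps)-\cE^\eps-\psi X-Y .
\end{gathered}
\end{equation}
In integral form, this reads
\begin{equation}\label{duh}
X=e^{-\lambda t}X_0+\xi_1+J_\lambda F,\qquad Y=e^{-bt}Y_0+aJ_bX,
\end{equation}
where the Gaussian process $\xi=(\xi_1,\xi_2)$ is defined by
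\begin{equation}\label{xi}
\xi_1(t)=\sqrt2\int_0^te^{-\lambda(t-s)}\dD B_s,\qquad\xi_2=J_b\xi_1 .
\end{equation}
We have
\begin{equation}\label{cov0}
\E\,\xi_1(s)\xi_1(t)=\kappa\big(e^{-\lambda|t-s|}-e^{-\lambda(t+s)}\big).
\end{equation}
Integrating in both variables shows that, for deterministic bounded $g$,
\begin{equation}\label{avg}
\|J_b(g\xi_1)(t)\|_2\le C\kappa\sqrt{\ut}\,\sup|g| .
\end{equation}
From \eqref{cov0} and the formula $\E\xi_2^2=2(\lambda-b)^{-2}\int_0^t(e^{-bs}-e^{-\lambda s})^2\dD s$, we also get
\begin{equation}\label{cov}
\E\xi_1^2=\kappa(1-e^{-2\lambda t}),\quad\E\xi_1\xi_2=\kappa^2\big(1+O(\kappa+e^{-\lambda t})\big),\quad\E\xi_2^2=\kappa^2\big(\sigma^2+O(\kappa)\big).
\end{equation}

\begin{proposition}[Moments]\label{p:mom}
Under \eqref{H1}--\eqref{H3}, the moments of order $2p$ of $\mu^\eps_{t,\bx}$ are bounded uniformly in $(\eps,t,\bx)$. Hence so are $\cU^\eps$, $\cE^\eps$ and $\partial_t\cU^\eps$. The solution to \eqref{mac} is global and bounded. Moreover, for every $q\ge2$, the solution to \eqref{sde} started from a deterministic point $\bu_0$ (with $\cV^\eps$ unchanged, and with or without the Brownian term) satisfies $\|\bu(t)\|_q\le C_q(1+|\bu_0|)$.
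\end{proposition}

\begin{proof}
Let $q=2p$ and $H=|v|^q+|w|^q$. For every $R>0$ we have $|v|^{q-2}vN(v)\le C_R-R|v|^q$. By Young's inequality, the generator $\mathcal L$ of \eqref{sde} therefore satisfies
\[
\tfrac1q\mathcal LH\le C-\tfrac b2H+\tfrac b4\|\cV^\eps(t)\|_{L^\infty}^q-\lambda|v|^{q-2}v\,(v-\cV^\eps).
\]
The last term has nonpositive expectation, because $v\mapsto|v|^{q-2}v$ is increasing and $\E v=\cV^\eps$. Also $|\cV^\eps|^q\le\E H$. By It\^o's formula and localization, the finite quantity $H_T=\sup_{[0,T]\times K}\E H$ obeys $H_T\le H_0+C+H_T/2$. This is the first claim. The same computation, without noise and stiff term, bounds $\cU$.

For the last claim, apply It\^o's formula to $|X|^q+|Y|^q$, using \eqref{cent}. The stiff term is $-q\lambda|X|^q\le0$. Since $\cV^\eps$ is bounded, $|X|^{q-2}XN(\cV^\eps+X)\le C_R-R|X|^q$. Since $\cE^\eps$ is bounded as well, $\mathcal L(|X|^q+|Y|^q)\le C_q-b(|X|^q+|Y|^q)$, and the claim follows.
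\end{proof}

\begin{proposition}[Relaxation]\label{p:rel}
Under \eqref{H1}--\eqref{H3},
\[
\|X-e^{-\lambda t}X_0-\xi_1\|_2+\|Y-e^{-bt}Y_0\|_2\le C\kappa,\qquad|\cE^\eps|\le C(\kappa+e^{-\lambda t}).
\]
Under \eqref{H4}, the first bound holds in every $L^q$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:mom}, $F$ is bounded in $L^2$, and in every $L^q$ under \eqref{H4}. Hence $J_\lambda F=O(\kappa)$ in the same space. The bound on $Y$ then follows from \eqref{duh}, \eqref{avg} and $J_b(e^{-\lambda t})\le\kappa$.

Next, $\E X=0$ and $|N(\cV^\eps+X)-N(\cV^\eps)-N'(\cV^\eps)X|\le C(X^2+|X|^p)$, so that $|\cE^\eps|\le C\,\E(X^2+|X|^p)$. By \eqref{duh}, $J_\lambda F$ is bounded in $L^{2p}$. Thus $\E|J_\lambda F|^p\le\|J_\lambda F\|_2\|J_\lambda F\|_{2p-2}^{p-1}\le C\kappa$. The other two terms in $X$ contribute $O(e^{-\lambda t}+\kappa)$.
\end{proof}

We close this section with the stability of \eqref{mac}. Since $\cB$ is bounded, $\|S(t,s)\|\le C\|S(t,s')\|$ for $s\le s'\le\min\{s+1,t\}$. Integrating in $s'$ when $t-s\ge1$, we obtain
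\begin{equation}\label{Sbound}
\|S(t,s)\|\le C\,\Gamma(t),\qquad0\le s\le t .
\end{equation}

\begin{lemma}\label{l:pert}
Let $\widetilde\cU\in\sC^1([0,t],\X)$ be bounded by $R$. Suppose that, for some $\eta>0$ and all $s\le t$,
\[
\|\widetilde\cU(0)-\cU_0\|\le\eta,\qquad\|\partial_s\widetilde\cU-\cF_{\rho_0}(\widetilde\cU)\|\le\eta\big(1+\eps^{-1}e^{-m_*s/\eps}\big).
\]
There is $C=C(R)$ such that $\sup_{[0,t]}\|\widetilde\cU-\cU\|\le C\Gamma(t)\eta$ if $\Gamma(t)^2\eta\le1/C$. In all cases, $\|\widetilde\cU(t)-\cU(t)\|\le C\min\{\Gamma(t)^2\eta,1\}$.
\end{lemma}

\begin{proof}
Let $d(s)=\sup_{[0,s]}\|\widetilde\cU-\cU\|$. Since $N\in\sC^2$, Duhamel's formula with \eqref{Gamma} and \eqref{Sbound} gives $d(s)\le C_1\Gamma(t)(\eta+d(s)^2)$ for $s\le t$, where $C_1\ge1$. If $4C_1^2\Gamma(t)^2\eta<1$, the continuous function $d$ cannot reach the value $2C_1\Gamma(t)\eta$. Otherwise the last claim follows from the boundedness of $\widetilde\cU$ and $\cU$.
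\end{proof}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{sec:4}

\subsection*{The first order estimate}
By \eqref{maceps} and Propositions \ref{p:mom} and \ref{p:rel},
\begin{equation}\label{res}
\|\partial_t\cU^\eps-\cF_{\rho_0}(\cU^\eps)\|\le C\big(\Emac+\eps+e^{-m_*t/\eps}\big).
\end{equation}
Lemma \ref{l:pert} then gives
\begin{equation}\label{Derr}
\|\cU^\eps(t)-\cU(t)\|\le C\min\{\Gamma(t)^2(\Emac+\eps),1\}.
\end{equation}
Let $Y_0'$ have law $\bar\nu_{0,\bx}$ and be optimally coupled with $Y_0$, independently of $B$. Write $\xi_1(t)=\|\xi_1(t)\|_2\,\zeta_1$. For any $\cU'=(\cV',\cW')\in\R^2$, the vector $\cU'+(\sqrt{\eps/\rho_0}\,\zeta_1,e^{-bt}Y_0')$ has law $\cM_{\rho_0/\eps,\cV'}\otimes\bar\nu_{t,\bx}(\cdot-\cW')$. We compare it with $\cU^\eps+(X,Y)$ by means of Proposition \ref{p:rel} and \eqref{cov}:
\begin{multline}\label{coupling}
W_2\big(\mu^\eps_{t,\bx},\cM_{\rho_0/\eps,\cV'}\otimes\bar\nu_{t,\bx}(\cdot-\cW')\big)\\
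\le|\cU^\eps-\cU'|+\Emes e^{-bt}+C\big(\kappa+\sqrt\eps\,|\rho_0^\eps-\rho_0|+e^{-\lambda t}\big).
\end{multline}
Theorem \ref{t:1} follows by taking $\cU'=\cU(t,\bx)$. \qed

\subsection*{The second order profile}
Both measures in Theorem \ref{t:2} have bounded second moments, so we may assume that $\kappa$ and $e^{-\lambda t}$ are small when comparing them. For random variables, $O(\cdot)$ refers here to the $L^2$ norm. Note that $\alpha$ is bounded and Lipschitz in time, uniformly in $(\eps,\bx)$.

Proposition \ref{p:rel} gives $\|X\|_q\le C_q(\sqrt\kappa+e^{-\lambda t})$ at all times. By Taylor's formula and the same proposition,
\[
F=\alpha\xi_1-e^{-bt}Y_0+O(\kappa+e^{-\lambda t}).
\]
Set $\xi'=J_\lambda(\alpha\xi_1)$. We use the elementary estimates
\[
J_\lambda(e^{-bt})=J_b(e^{-\lambda t})=\kappa e^{-bt}+O(\kappa^2+\kappa e^{-\lambda t}),\qquad J_\lambda(e^{-\lambda t})\le\kappa e^{-\lambda t/2}.
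\]
Inserted in \eqref{duh}, they give
\[
X=e^{-\lambda t}X_0+\xi_1+\xi'-\kappa e^{-bt}Y_0+O(\kappa^2+\kappa e^{-\lambda t/2}).
\]
By \eqref{avg}, $J_b\xi'=J_\lambda J_b(\alpha\xi_1)=O(\kappa^2)$. Applying $J_b$ to the last identity, we therefore obtain
\begin{align*}
X&=\xi_1+\xi'-\kappa e^{-bt}Y_0+O(\kappa^2+e^{-\lambda t}),\\
Y&=e^{-bt}\big(Y_0+a\kappa(X_0-tY_0)\big)+a\xi_2+O(\kappa^2+e^{-\lambda t}).
\end{align*}
The vector $(\xi_1+\xi',\xi_2)$ is Gaussian and independent of $\bu_0$. Write it as $(l_1\zeta_1,\,l_2\zeta_1+l_3\zeta_2)$ with $l_1,l_3\ge0$. We have $\|\xi'\|_2\le C\kappa^{3/2}$. Since $\alpha$ is Lipschitz, \eqref{cov0} gives
\[
\E\xi_1\xi'=\tfrac12\alpha(t)\kappa^2+O(\kappa^3+\kappa^2e^{-\lambda t}).
\]
Together with \eqref{cov}, this yields
\begin{gather*}
l_1^2=\kappa\big(1+\alpha\kappa+O(\kappa^2+e^{-\lambda t})\big),\qquad l_1l_2=\kappa^2\big(1+O(\sqrt\kappa+e^{-\lambda t})\big),\\
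l_2^2+l_3^2=\kappa^2\big(\sigma^2+O(\kappa)\big).
\end{gather*}
Hence $l_1=\sqrt\kappa(1+\alpha\kappa/2)$ and $l_2=\kappa^{3/2}$, up to errors $O(\kappa^2+e^{-\lambda t})$. Moreover $|l_3-\kappa\sigma|\le|l_3^2-\kappa^2\sigma^2|/(\kappa\sigma)\le C\kappa^2/\sigma$. This proves Theorem \ref{t:2}. \qed

\section{Proof of Theorem \ref{t:3}}\label{sec:5}

We first expand the means and the conditional moments in the two times $t$ and $t/\eps$. We then show that the law of the rescaled fluctuations is determined, to any given order, by finitely many of these moments.

In this section $\bu_0$ is a frozen parameter, and $\E$ and $\|\cdot\|_q$ refer to the Brownian motion alone. The function $\cV^\eps$ remains the mean of the full solution. For a quantity $f$, possibly random, we write $f=\cO(g)$ if for every $q<\infty$ there are $C$ and $M$ such that
\[
\|f\|_q\le C\,\Lambda^M g,\qquad\Lambda=\Gamma(t)+|\bu_0|,
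\]
uniformly in $(\eps,t,\bx,\bu_0)$. By H\"older's inequality, such estimates can be multiplied. Since $\Lambda$ is nondecreasing in $t$, the operator $J_\lambda$ maps $\cO(\eps^k)$ to $\cO(\eps^{k+1})$, and $J_b$ maps $\cO(\eps^k)$ to $\cO(\ut\,\eps^k)$.

\subsection{Two-scale expansions}
All functions in this subsection are deterministic and continuous. Call $f(t,\bx,\bu_0)$ \emph{slow} if $\partial_t^jf$ is continuous and $\cO(1)$ for every $j\ge0$. Call $\hat f(\tau,\bx,\bu_0)$ a \emph{layer} if $|\hat f|\le C(1+|\bu_0|)^Me^{-\beta\tau}$ for some $\beta>0$. For instance, $\cU$ is slow and $e^{-\rho_0\tau}X_0$ is a layer. Let $\sA_n$ be the set of families of the form
\[
f^\eps=\sum_{k<n}\eps^k\big(f_k(t)+\hat f_k(t/\eps)\big)+\cO(\eps^n),
\]
where the $f_k$ are slow, the $\hat f_k$ are layers, and neither depends on $\eps$.

The coefficients are unique, as one sees by letting $\eps\to0$, first at fixed $t>0$ and then at fixed $t/\eps$. We have $\eps\sA_n\subset\sA_{n+1}\subset\sA_n$. Conversely, an element of $\sA_{n+1}$ which is $\cO(\eps)$ lies in $\eps\sA_n$. For $\R^2$-valued $f$ independent of $\bu_0$, we set $\cD f(t)=\int_0^tS(t,s)f(s)\,\dD s$.

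\begin{lemma}\label{l:alg}
Let $n\ge0$ and $j\ge1$ be integers.
\begin{enumerate}[\rm(i)]
\item The class $\sA_n$ is stable under integration against $\mu_{0,\bx}(\dD\bu_0)$. It is also stable under composition with smooth functions of several variables whose derivatives grow at most polynomially, and in particular under products.
\item $J_{j\lambda}\sA_n\subset\eps\sA_n$ and $J_{jb}\sA_n\subset\sA_n$.
\item If $f\in\sA_n$ does not depend on $\bu_0$, then $\cD f\in\sA_n$ and $\cD(e^{-\lambda t}f)\in\sA_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from \eqref{H4} and the narrow continuity of $\mu_{0,\bx}$. Let $\phi$ be a smooth function as in the statement. Up to $\cO(\eps^n)$, we may replace its argument by the truncated expansion $g(\eps,t)+\hat g(\eps,\tau)$, where $\tau=t/\eps$. Write
\[
\phi(g+\hat g)=\phi(g(\eps,t))+\big[\phi(g(\eps,\eps\tau)+\hat g(\eps,\tau))-\phi(g(\eps,\eps\tau))\big].
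\]
Apply Taylor's formula in $\eps$ to the first term at fixed $t$, and to the bracket at fixed $\tau$. The first term has slow coefficients and a remainder $\cO(\eps^n)$. Every $\eps$-derivative of the bracket, evaluated at $\eps'\in[0,\eps]$, is bounded by $C(\Gamma(\eps'\tau)+|\bu_0|)^M(1+\tau)^Me^{-\beta\tau}$. So its coefficients are layers and its remainder is $\cO(\eps^n)$.

(ii) For slow $f$, iterate the identity
\[
J_{j\lambda}f=\frac\kappa j\big(f-f(0)e^{-j\rho_0\tau}-J_{j\lambda}\partial_tf\big).
\]
For a layer $\hat f$, we have $J_{j\lambda}[\hat f(\cdot/\eps)]=\eps\int_0^\tau e^{-j\rho_0(\tau-s)}\hat f(s)\,\dD s$, which is $\eps$ times a layer. Remainders gain a factor $\eps$. The claim on $J_{jb}$ is proved in the same way as (iii), with $e^{-jb(t-s)}$ in place of $S(t,s)$.

(iii) By \eqref{Gamma}, $\cD$ preserves $\cO(\eps^n)$. It preserves slow functions, because $\partial_t\cD f=\cB\cD f+f$. For a layer $\hat f$, let $\hat g(\tau)=-\int_\tau^\infty\hat f$. An integration by parts gives
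\begin{equation}\label{ibp}
\cD[\hat f(\cdot/\eps)]=\eps\Big(\hat g(t/\eps)-S(t,0)\hat g(0)+\cD[\cB\,\hat g(\cdot/\eps)]\Big).
\end{equation}
The function $S(t,0)\hat g(0)$ is slow by \eqref{Sbound}, and $\cB\,\hat g(\cdot/\eps)$ lies in every $\sA_k$ by the argument of (i). The first claim follows by induction on $n$. For the second, $e^{-\lambda t}$ times the truncated expansion of $f$ lies in every $\sA_k$. Finally, $\cD(e^{-\lambda t}\cO(\eps^n))=\cO(\eps^{n+1})$ by \eqref{Sbound}.
\end{proof}

\subsection{Expansion of the moments}
Let $z_1$ be the first component of the solution to \eqref{sde} without the Brownian term. Set
\[
\bz=(z_1,J_bz_1),\qquad y_1=v-z_1,\qquad y_2=J_by_1,\qquad\by=(y_1,y_2).
\]
Solving the equation for $w$, we find
\begin{equation}\label{Pi}
\bu=\Pi(\bz+\by),\qquad\Pi(r_1,r_2)=\Big(r_1,\ e^{-bt}w_0+\frac cb(1-e^{-bt})+ar_2\Big).
\end{equation}
With $z^0=\cV^\eps+e^{-\lambda t}X_0$, the noiseless version of \eqref{duh} reads
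\begin{equation}\label{z}
z_1=z^0+J_\lambda\big[N(z_1)-N(\cV^\eps)-\cE^\eps-\psi(z_1-\cV^\eps)-e^{-bt}Y_0-aJ_b(z_1-\cV^\eps)\big].
\end{equation}
Let $G(y)=N(z_1+y)-N(z_1)-\psi y$. The fluctuation solves
\begin{equation}\label{y}
\dD y_1=\big(G(y_1)-ay_2-\lambda y_1\big)\dD t+\sqrt2\,\dD B,\qquad\dD y_2=(y_1-by_2)\,\dD t,\qquad\by(0)=0,
\end{equation}
so that $y_1=\xi_1+J_\lambda[G(y_1)-ay_2]$. By Proposition \ref{p:mom}, $\bz$ and $\by$ are $\cO(1)$. Using the last identity twice, and then \eqref{avg}, we get
\begin{equation}\label{ysize}
y_1=\cO(\sqrt\eps),\quad y_1-\xi_1=\cO(\eps^{3/2}),\quad y_2-\xi_2=\cO(\ut\,\eps^{3/2}),\quad y_2=\cO(\eps\sqrt{\ut}).
\end{equation}
If $G_n$ denotes the Taylor polynomial of $G$ at $0$ of degree $2n+1$, then
\begin{equation}\label{Gn}
G(y_1)-G_n(y_1)=\cO(\eps^{n+1}).
\end{equation}
The function $\bz$ and the moments $m_{ij}=\E\,y_1^iy_2^j$ are continuous in $(t,\bx,\bu_0)$, by continuous dependence on parameters and uniform integrability.

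\begin{proposition}\label{p:exp}
The families $\cU^\eps$, $\cE^\eps$, $\bz$ and $m_{ij}$ belong to $\sA_n$ for every $n$. Estimate \eqref{e:mean} holds, and $\cU^{(1)}$ is given by \eqref{U1}.
\end{proposition}

\begin{proof}
They all belong to $\sA_0$. Suppose that they all belong to $\sA_n$. We use Lemma \ref{l:alg} throughout.

For $(i,j)\ne(0,0)$ we have $m_{ij}(0)=0$, and It\^o's formula gives
\[
(\partial_t+i\lambda+jb)m_{ij}=i(i-1)m_{i-2,j}+jm_{i+1,j-1}-iam_{i-1,j+1}+i\,\E\big[y_1^{i-1}y_2^jG(y_1)\big].
\]
By \eqref{Gn}, the right-hand side lies in $\sA_n$, and so does $jbm_{ij}$. For $i\ge1$, applying $J_{i\lambda}$ shows that $m_{ij}\in\eps\sA_n$. Then $m_{0j}=jJ_{jb}m_{1,j-1}\in\eps\sA_n$ as well. Likewise, \eqref{z} gives $z_1-z^0\in\eps\sA_n$.

It follows from \eqref{Gn} that $\E N(z_1+y_1)-N(z^0)\in\eps\sA_n$. Integrating in $\bu_0$, we obtain
\begin{equation}\label{Esplit}
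\cE^\eps\in\int\big[N(\cV^\eps+e^{-\lambda t}X_0)-N(\cV^\eps)\big]\dD\mu_{0,\bx}+\eps\sA_n\ \subset\ e^{-\lambda t}\sA_n+\eps\sA_n .
\end{equation}
Next, $\cU^\eps-\cU=\cO(\eps)$ by \eqref{Derr}, and
\begin{equation}\label{DU}
\cU^\eps-\cU=\cD\big[(\cE^\eps+Q)e_1\big],\qquad Q=N(\cV^\eps)-N(\cV)-N'(\cV)(\cV^\eps-\cV).
\end{equation}
If $n=0$, then $Q=\cO(\eps^2)$. If $n\ge1$, then $\cV^\eps-\cV\in\eps\sA_{n-1}$, so $Q\in\eps^2\sA_{n-1}$. In both cases $Q\in\sA_{n+1}$. Lemma \ref{l:alg}(iii) and \eqref{Esplit} now give $\cU^\eps\in\sA_{n+1}$. Hence $z^0$ and $\bz$ lie in $\sA_{n+1}$, and so does $\cE^\eps$, by the first relation in \eqref{Esplit}. This completes the induction and proves \eqref{e:mean}.

It remains to identify $\cU^{(1)}$. By \eqref{Esplit}, the slow coefficient of order zero of $\cE^\eps$ vanishes, and its layer of order zero is
\[
\hat\cE_0(\tau)=\int\big[N(\cV_0+e^{-\rho_0\tau}X_0)-N(\cV_0)\big]\dD\mu_{0,\bx}.
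\]
Thus $\int_0^\infty\hat\cE_0=\Theta$. At fixed $t>0$, Proposition \ref{p:rel} and Taylor's formula give $\cE^\eps=\frac\kappa2N''(\cV)+O(\eps^{3/2})$. So the slow coefficient of order one is $N''(\cV)/(2\rho_0)$. By \eqref{DU} and \eqref{ibp},
\[
\cU^{(1)}=S(t,0)\Theta e_1+\cD\big[N''(\cV)e_1/(2\rho_0)\big],
\]
which is \eqref{U1}.
\end{proof}

\subsection{Rescaled fluctuations}
Fix $t>0$ and define
\[
\delta=\sqrt{\eps/\ut},\qquad\Delta=\operatorname{diag}(\sqrt\kappa,\kappa\sigma),\qquad Z=\Delta^{-1}\by(t).
\]
By \eqref{cov}, the covariance $\Sigma$ of $\Delta^{-1}\xi(t)$ is $I+O(\delta)$. In this subsection we assume $\delta\le\delta_0$, where $\delta_0\le1$ is so small that $\Sigma\ge I/2$. We realize the standard Gaussian vector as $\zeta=\Sigma^{-1/2}\Delta^{-1}\xi(t)$. By \eqref{ysize},
\begin{equation}\label{Zzeta}
Z=\zeta+\cO(\delta).
\end{equation}

\begin{lemma}\label{l:ell}
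For every polynomial $\phi$ there are functions $\ell_l(\phi)=\cO(1)$ of $(t,\bx,\bu_0)$, independent of $\eps$ and linear in $\phi$, such that for every $k$,
\[
\E\phi(Z)=\sum_{l<k}\delta^l\ell_l(\phi)+\cO(\delta^k).
\]
\end{lemma}

\begin{proof}
It suffices to treat the monomial of exponents $(i,j)$. Let $f_k$ and $\hat f_k$ be the coefficients of $m_{ij}$, and set $\theta=i/2+j$ and $\theta'=\theta+j/2$. By \eqref{ysize}, $m_{ij}=\cO(\eps^\theta\ut^{j/2})$ at all times. Letting $\eps\to0$ at fixed $t$ shows that $f_k=0$ for $k<\theta$. Letting $\eps\to0$ at fixed $\tau=t/\eps$ shows that
\[
\hat f_k(\tau)+\sum_{l\le k}\partial_t^lf_{k-l}(0)\frac{\tau^l}{l!}=0\qquad\text{for all }\tau>0,\ k<\theta'.
\]
The first term decays and the second is a polynomial, so both vanish. Hence $\hat f_k=0$ for $k<\theta'$, and $\partial_t^lf_k(0)=0$ for $k+l<\theta'$. In particular, $f_k=\cO(\ut^{\theta'-k})$ for every $k$.

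Now $\E\phi(Z)$ equals $m_{ij}/(\eps^\theta\ut^{j/2})$ times a bounded factor independent of $\eps$. In this quotient the slow terms are
\[
\delta^{2(k-\theta)}\,\ut^{k-\theta'}f_k,\qquad k\ge\theta,
\]
and they have the required form. The layer terms are $\eps^{k-\theta'}\delta^j\hat f_k(t/\eps)$ with $k\ge\theta'$. They are $\cO(\delta^l)$ for every $l$, because $t/\eps\ge\delta^{-2}$. For $n\ge\theta'$, the remainder of order $n$ contributes $\cO(\eps^{n-\theta'})=\cO(\delta^{2(n-\theta')})$.
\end{proof}

Call a random vector \emph{admissible} if it has the form $\zeta+R(\zeta)$, where $R:\R^2\to\R^2$ is a polynomial map of fixed degree whose coefficients, possibly random, are independent of $\zeta$ and $\cO(\delta)$.

\begin{lemma}\label{l:pic}
For every $n\ge1$ there is an admissible vector $\widehat Z^n$ such that
\[
Z-\widehat Z^n=\cO(\eps^n),\qquad\|\Law Z-\Law\widehat Z^n\|_{\TV}=\cO(\eps^n).
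\]
\end{lemma}

\begin{proof}
Define $y^0=\xi_1$ and $y^{j+1}=\xi_1+J_\lambda[G_n(y^j)-aJ_by^j]$. By \eqref{ysize}, \eqref{Gn} and induction, $y^j-y_1=\cO(\eps^{j+1})$ for $j\le n$. In particular $h=y^n-y_1$ has the form $J_\lambda[\cO(\eps^n)]$. It is therefore $\sC^1$ in time, and
\[
h(0)=0,\qquad h=\cO(\eps^{n+1}),\qquad\dot h=\cO(\eps^n).
\]
Set $\widehat Z^n=\Delta^{-1}(y^n,J_by^n)(t)$. The first estimate follows from $J_bh=\cO(\ut\,\eps^{n+1})$.

Decompose $\xi_1(s)=\E[\xi_1(s)\zeta]\cdot\zeta+\xi^\perp(s)$ for $s\le t$. The Gaussian process $\xi^\perp$ is independent of $\zeta$. Hence $\widehat Z^n-\zeta=R(\zeta)$, where $R$ has degree at most $(2n+1)^n$ and its coefficients are functions of $\xi^\perp$. By \eqref{Zzeta}, $R(\zeta)=\cO(\delta)$. All norms on polynomials of bounded degree are equivalent, so conditioning on $\xi^\perp$ shows that the coefficients are $\cO(\delta)$. Thus $\widehat Z^n$ is admissible.

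For the total variation, we steer $\by$ to $\Delta\widehat Z^n$ during the last unit of time. If $t\le1$, let $\vartheta\equiv1$. Otherwise let $\vartheta$ vanish on $[0,t-1]$ and equal $1$ near $t$, with two derivatives bounded independently of $t$. Put
\[
\tilde h=\vartheta h+\dot\vartheta J_bh,\qquad\tilde y_1=y_1+\tilde h,\qquad\tilde y_2=y_2+\vartheta J_bh .
\]
Then $\tilde\by(0)=0$, $\tilde\by(t)=\Delta\widehat Z^n$ and $\dD\tilde y_2=(\tilde y_1-b\tilde y_2)\,\dD s$. So $\tilde\by$ solves \eqref{y} with $B$ replaced by $B+\int_0^\cdot g$, where
\[
\sqrt2\,g=\partial_s\tilde h+\lambda\tilde h-G(\tilde y_1)+G(y_1)+a\vartheta J_bh=\cO(\eps^n).
\]
The process $g$ is adapted and is supported in an interval of length at most one. The relative entropy of the law of $B+\int_0^\cdot g$ with respect to Wiener measure is at most $\frac12\E\int_0^tg^2$; see \cite[Proposition 1]{L}. As the noise in \eqref{y} is additive, the solution is a measurable function of the driving path. Pinsker's inequality therefore bounds the total variation by $(\E\int_0^tg^2)^{1/2}=\cO(\eps^n)$.
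\end{proof}

\begin{proposition}\label{p:CF}
There are polynomial maps $R_l:\R^2\to\R^2$, $l\ge1$, whose coefficients are $\cO(1)$ functions of $(t,\bx,\bu_0)$ independent of $\eps$, such that the vectors $Z^{[k]}=\zeta+\sum_{1\le l<k}\delta^lR_l(\zeta)$ satisfy
\[
W_2(\Law Z,\Law Z^{[k]})+\|\Law Z-\Law Z^{[k]}\|_{\TV}=\cO(\delta^k),\qquad k\ge1 .
\]
\end{proposition}

\begin{proof}
We construct the $R_l$ inductively, in such a way that
\begin{equation}\label{match}
\E\phi(Z)-\E\phi(Z^{[k]})=\cO(\delta^k)\qquad\text{for every polynomial }\phi .
\end{equation}
For $k=1$ this is \eqref{Zzeta}. Assume \eqref{match}. By Lemma \ref{l:ell}, its left-hand side equals $\delta^kd(\phi)+\cO(\delta^{k+1})$, where $d(\phi)=\cO(1)$ is linear in $\phi$ and independent of $\eps$. Clearly $d(1)=0$.

Let $H_{ij}(\zeta)=H_i(\zeta_1)H_j(\zeta_2)$, where the $H_i$ are the monic Hermite polynomials of the standard Gaussian law. Apply Lemma \ref{l:gauss}(i), at order $k+1$, to $\widehat Z^{k+1}$ and to $Z^{[k]}$. By orthogonality, $\E H_{ij}(Z)$ and $\E H_{ij}(Z^{[k]})$ are both $\cO(\delta^{k+1})$ as soon as $i+j$ exceeds a number depending only on $k$. For such indices, letting $\eps\to0$ gives $d(H_{ij})=0$. We may thus define, with finite sums,
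\[
R_k=\Big(\sum_{i\ge1}\frac{d(H_{i0})}{i!}H_{i-1,0}\,,\ \sum_{i\ge0,\,j\ge1}\frac{d(H_{ij})}{i!\,j!}H_{i,j-1}\Big).
\]
Since $\zeta\cdot R_k-\operatorname{div}R_k=\sum_{i,j}d(H_{ij})H_{ij}/(i!\,j!)$, Gaussian integration by parts gives $\E[\nabla\phi(\zeta)\cdot R_k(\zeta)]=d(\phi)$. So adding $\delta^kR_k$ to $Z^{[k]}$ yields \eqref{match} at order $k+1$.

By \eqref{match}, Lemma \ref{l:pic} and Lemma \ref{l:gauss}(ii),
\begin{equation}\label{wTV}
\int(1+|r|^2)\,\dD\big|\Law\widehat Z^k-\Law Z^{[k]}\big|(r)=\cO(\delta^k).
\end{equation}
With Lemma \ref{l:pic}, this gives the bound in total variation. For $W_2$ we use the inequality $W_2^2(\mu,\nu)\le2\int|r|^2\dD|\mu-\nu|$ from \cite[Theorem 6.15]{V}, and \eqref{wTV} at order $2k$:
\begin{align*}
W_2(\Law Z,\Law Z^{[k]})\le{}&\|Z-\widehat Z^{2k}\|_2+W_2(\Law\widehat Z^{2k},\Law Z^{[2k]})\\
&+\|Z^{[2k]}-Z^{[k]}\|_2=\cO(\delta^k).\qedhere
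\end{align*}
\end{proof}

\subsection{End of the proof}
Let $\bz^{(j)}$ be the slow coefficients of $\bz$, and set $R_0(\zeta)=\zeta$. Define $P_k$ and $T_k$ by the following identities between formal series in $\sqrt\eps$:
\[
\sum_k\eps^{k/2}P_k=\sum_j\eps^j\bz^{(j)}+\Delta\sum_l\delta^lR_l(\zeta),\qquad\sum_k\eps^{k/2}T_k=\Pi\Big(\sum_k\eps^{k/2}P_k\Big).
\]
They are defined for every $t>0$, are independent of $\eps$, and are polynomial in $\zeta$. We have $P_0=(\cV,J_b\cV)$ and $P_1=(\zeta_1/\sqrt{\rho_0},0)$, which gives the stated values of $T_0$ and $T_1$. The coefficients of $\eps^{k/2}P_k$ are $\cO(\delta^k)$. Hence \eqref{e:W} is immediate when $\delta>\delta_0$. So is \eqref{e:TV}, since $\eps$ is then bounded below in terms of $t_0$.

Suppose that $\delta\le\delta_0$, and consider
\[
E(\zeta)=\bz+\Delta Z^{[2n]}-\sum_{k<2n}\eps^{k/2}P_k .
\]
This polynomial consists of the layers of $\bz$, its remainder $\cO(\eps^n)$, and finitely many terms of the formal series with order at least $2n$. Its coefficients are therefore $\cO(\delta^{2n})$. By \eqref{Pi} and Proposition \ref{p:CF}, the conditional law of $\bu(t)$ given $\bu_0$ lies within $\cO(\delta^{2n})$, in $W_2$, of the law of $\sum_{k<2n}\eps^{k/2}T_k$. We integrate the square of this bound against $\mu_{0,\bx}(\dD\bu_0)$. The convexity of $W_2^2$ and the moment bounds in \eqref{H4} give \eqref{e:W}.

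Estimate \eqref{e:TV} is trivial for $n=1$, so let $n\ge2$ and $t\ge t_0$. Then $\delta$ is comparable to $\sqrt\eps$, and the coefficients of $\Delta^{-1}E$ are $\cO(\delta^{2n-2})$. The vectors $Z^{[2n]}$ and $Z'=Z^{[2n]}-\Delta^{-1}E(\zeta)$ are both admissible, and their moments differ by $\cO(\delta^{2n-2})$. By Lemma \ref{l:gauss}(ii) and Proposition \ref{p:CF},
\[
\|\Law Z-\Law Z'\|_{\TV}=\cO(\eps^{n-1}).
\]
The map $r\mapsto\Pi(\bz+\Delta r)$ sends $Z$ to $\bu(t)$ and $Z'$ to $\sum_{k<2n}\eps^{k/2}T_k$, and it does not increase total variation. Integrating in $\bu_0$ gives \eqref{e:TV}. \qed

\section{Conclusion \& Perspectives}

The Gaussian profile of \cite{BF} is the beginning of a complete asymptotic expansion. The error in the shape of the distribution does not accumulate in time (Theorem \ref{t:2}). The error on the mean may do so, at a rate dictated by the linearization of \eqref{mac}, and Corollaries \ref{c:opt} and \ref{c:time} show that this cannot be avoided.

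Some points are left open. We do not claim that the series converges, and we have not optimized the exponents $M_n$. For $t$ of order $\eps$, Theorem \ref{t:3} expands the means but not the full law. Around a stable periodic orbit, our estimate is uniform in time only at first order and up to a phase. Reaching every order there would require an expansion of the period as well.

\appendix
\section{Polynomial perturbations of a Gaussian vector}

The following lemma is in the spirit of \cite{D}. We prove it in full, because we need random coefficients and constants that grow polynomially in $\Lambda$. We keep the notation of Section \ref{sec:5}, with $\delta\le1$, and denote by $\gamma_2$ the law of $\zeta$.

\begin{lemma}\label{l:gauss}
Let $k\ge1$, and let $Z'=\zeta+R(\zeta)$ be admissible.
\begin{enumerate}[\rm(i)]
\item There is a deterministic polynomial $P$, of degree bounded in terms of $k$ and the degree of $R$, such that for every $m\ge0$,
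\[
\int(1+|r|)^m\,\dD\big|\Law Z'-P\gamma_2\big|(r)=\cO(\delta^k).
\]
\item Let $Z''$ be admissible too, and suppose that $\E\phi(Z')-\E\phi(Z'')=\cO(\delta^k)$ for every polynomial $\phi$. Then $\int(1+|r|)^m\,\dD|\Law Z'-\Law Z''|(r)=\cO(\delta^k)$ for every $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All functions below are evaluated at $\zeta$, and all derivatives are taken in $\zeta$. Let $\nabla^*f=\zeta\cdot f-\operatorname{div}f$. Choose $\chi_0$ smooth, equal to $1$ on $[0,1/16]$ and to $0$ on $[1/4,\infty)$. Put $\chi=\chi_0(|DR|^2)$, with the Frobenius norm. By Markov's inequality, the event $\{|DR|\ge1/4\}$ has probability $\cO(\delta^j)$ for every $j$. Hence $1-\chi$ and $\nabla\chi$ are $\cO(\delta^k)$.

For $s\in[0,1]$, set
\[
L_s=\chi\,(I+sDR)^{-1}R,\qquad L_s^k=\sum_{j<k}(-sDR)^jR .
\]
We have $|DR|\le1/2$ on the support of $\chi$, and
\[
L_s-L_s^k=(\chi-1)L_s^k+\chi\,(I+sDR)^{-1}(-sDR)^kR .
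\]
So $L_s-L_s^k$ and its gradient are $\cO(\delta^k)$.

Define random polynomials by
\[
Q^0_s=1,\qquad Q_s^{j+1}=\int_s^1\nabla^*\big(L^k_{s'}Q^j_{s'}\big)\dD s',\qquad Q_s=\sum_{j<k}Q_s^j .
\]
The coefficients of $Q_s^j$ are $\cO(\delta^j)$. Moreover $Q_1=1$, and
\[
\partial_sQ_s+\nabla^*(L_s^kQ_s)=\nabla^*(L^k_sQ_s^{k-1})=\cO(\delta^k).
\]
Let $\phi\in\sC_c^\infty(\R^2)$ satisfy $|\phi|\le(1+|\cdot|)^m$, and put $\phi_s=\phi(\zeta+sR)$. By the chain rule, $\chi\,\partial_s\phi_s=\nabla\phi_s\cdot L_s$. Since the coefficients of $R$ are independent of $\zeta$, Gaussian integration by parts gives
\[
\frac{\dD}{\dD s}\E[\phi_s\chi Q_s]=\E\big[\phi_s\big(\chi\,\partial_sQ_s+\nabla^*(L_sQ_s)\big)\big]=\cO(\delta^k),
\]
uniformly in $s$ and $\phi$. We integrate over $[0,1]$ and remove $\chi$ at the cost of another $\cO(\delta^k)$. This yields $\E\phi(Z')=\E[\phi(\zeta)P(\zeta)]+\cO(\delta^k)$, where $P$ is obtained from $Q_0$ by taking the expectation of each coefficient. The supremum over $\phi$ gives (i).

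(ii) Let $P'$ and $P''$ be the polynomials given by (i) for $Z'$ and $Z''$. Testing against Hermite polynomials shows that the finitely many Hermite coefficients of $P'-P''$ are $\cO(\delta^k)$. The claim follows from (i) and the triangle inequality.
\end{proof}

\end{document}
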